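\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\decr}{$(\dagger)$}
\newcommand{\major}{$(\triangleright_{n})$}
\newcommand{\rkcond}{$(\triangleleft_{n,r})$}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Positive sums of bounded rank]
{A direct proof of Buch's theorem on \\ positive sums of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Buch's minimal list of inequalities for the
spectra of Hermitian matrices whose sum is positive semidefinite of
bounded rank.  The proof uses no induction and assumes no earlier
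result on Horn's problem.
\end{abstract}

\maketitle

\section{Introduction}

The spectra of Hermitian matrices with sum zero are governed by
Schubert calculus.  A.~Klyachko \cite{klyachko} found a complete system
of linear inequalities for them, P.~Belkale \cite{belkale:local} showed
that those with intersection number one are enough, and A.~Knutson,
T.~Tao, and C.~Woodward \cite{ktw} proved that none of these can be
dropped.  The history is told in \cite{fulton:survey}.  S.~Friedland
\cite{friedland} and W.~Fulton \cite{fulton:major} extended these
results to positive semidefinite sums.

In answer to a question of A.~Barvinok, A.~Buch \cite{buch} determined
the effect of also bounding the rank of the sum.  His proof reduces the
problem to the zero-sum theorems by a double induction on the size and
the rank, in which the matrices are split into blocks whenever an
inequality becomes tight.  H.~Bercovici, W.~S.~Li, and D.~Timotin
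\cite[\S3]{blt} replaced this by a single induction, which proves a more
general existence theorem.  They too need the zero-sum theorem, along
with rules for composing the index sets of inequalities.  C.~Chindris
\cite{chindris} gave another proof, based on the invariant theory of
quivers.  In this paper we prove Buch's theorem directly.

For a subset $I=\{a_1<\dots<a_t\}$ of $[n]=\{1,\dots,n\}$, write
$\sigma_I\in H^*\Gr(t,\C^n)$ for the Schubert class of the partition
$(a_t-t,\dots,a_1-1)$.  Let $R^n_t(m)$ consist of the sequences
$(I(1),\dots,I(m))$ of such subsets for which
$\sigma_{I(1)}\cdots\sigma_{I(m)}$ is the class of a point.  We consider
three families of inequalities on a point
$\alpha=(\alpha(1),\dots,\alpha(m))$ of $(\R^n)^m=\R^{mn}$.  The first is
\begin{equation}\tag{$\dagger$}
  \alpha_i(s)\geq\alpha_{i+1}(s)
  \qquad\text{for } 1\leq i<n \text{ and } 1\leq s\leq m.
\end{equation}
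The second, where $1\leq t\leq n$, is
\begin{equation}\tag{$\triangleright_n$}
  \sum_{s=1}^m\sum_{i\in I(s)}\alpha_i(s)\geq 0
  \qquad\text{for } (I(1),\dots,I(m))\in R^n_t(m).
\end{equation}
The third, where $1\leq t\leq n-r$, is
\begin{equation}\tag{$\triangleleft_{n,r}$}
  \sum_{s=1}^m\sum_{p\in P(s)}\alpha_{n+1-p}(s)\leq 0
  \qquad\text{for } (P(1),\dots,P(m))\in R^{n-r}_t(m).
\end{equation}
Let $K_{n,r}$ be the set of all $\alpha$ satisfying \decr{} for which
there are Hermitian $n\times n$ matrices $A(1),\dots,A(m)$, with
eigenvalues $\alpha(1),\dots,\alpha(m)$, whose sum is positive
semidefinite of rank at most $r$.

\begin{thm}[Buch]\label{T:main}
For $0\leq r\leq n$, the set $K_{n,r}$ is the cone defined by \decr{},
\major{}, and \rkcond{}.  If $r\geq1$ and $m\geq3$, then each of these
inequalities defines a facet of $K_{n,r}$, and no two define the same
facet.
\end{thm}

To find the matrices we minimize the norm of $D=A(1)+\dots+A(m)-B$,
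where the $A(s)$ have the prescribed eigenvalues and $B$ is positive
semidefinite of rank at most $r$.  The second derivative test shows that
a negative eigenvalue of $D$ contradicts \major{}, and that a positive
one contradicts \rkcond{}.  So $D=0$.  This treats all $r$ at once,
including the cases due to Klyachko, Belkale, Friedland, and Fulton.

For the facets we count dimensions.  The count takes three short
paragraphs once the case $r=0$ is known.  That case is the theorem of
Knutson, Tao, and Woodward, which is quoted in \cite{buch}; we prove it
by writing certain rational functions in lowest terms.

The ideas have the following sources.  The necessity argument is the
classical one based on an inequality of Hersch and Zwahlen; see
\cite{fulton:survey}.  Minimizing the norm of a moment map is the method
of Kirwan \cite{kirwan} and Ness \cite{ness}.  The closest precedents
for our Lemma~\ref{L:min} are the work of Paradan \cite[\S3]{paradan},
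who derives a general statement of this kind from the Kirwan--Ness
stratification and convexity theorems, and the Hessian computation of
Vergne and Walter \cite[\S3]{vw}.  Lemma~\ref{L:weight} is the easy half
of Mumford's description of moment polytopes \cite[Appendix]{ness}.  The
proof of Lemma~\ref{L:face} is an elementary form of an argument of
Ressayre \cite{ressayre} (see also \cite{belkale:rays}), and the
functions in it are ratios of the determinants attached to three flags
by Fock and Goncharov \cite{fg}.  Our contribution is to handle the rank
bound by letting $B$ vary, and to replace the general theories by short
matrix arguments.  Only textbook results are assumed.

\section{The inequalities characterize the eigenvalues}\label{S:ineq}

We begin with the facts from Schubert calculus that we need; see
\cite[\S9.4]{fulton:young} and \cite{kleiman}.  Given a basis
$g=(g_1,\dots,g_n)$ of $\C^n$, the Schubert cell $\Omega_I(g)$ consists
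of the subspaces $V$ that have a basis of the form
\begin{equation}\label{E:cell}
  v_i\in g_i+\Span\{g_j : j>i,\ j\notin I\},\qquad i\in I.
\end{equation}
This basis of $V$ is unique.  The tangent space of the cell at $V$
consists of the maps $V\to\C^n/V$ that send each $v_i$ into the image of
the span in \eqref{E:cell}.  The closure of the cell has class
$\sigma_I$.  Now take several cells, each with its own basis of $\C^n$.
\begin{itemize}
\item[(a)] If the product of their classes is non-zero, then their
closures meet.
\item[(b)] If the closures have exactly one common point, and the cells
meet transversally at this point, then the product is the class of a
point.  Conversely, if the product is the class of a point, then the
intersection is of this kind for general bases.
\item[(c)] If $0\leq k\leq n-t$ and $I(0)=\{k+1,\dots,k+t\}$, then
$(I(0),\dots,I(m))$ lies in $R^n_t(m+1)$ if and only if
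$(I(1),\dots,I(m))$ lies in $R^{n-k}_t(m)$.
\end{itemize}
Fact (c) holds because $\sigma_{I(0)}$ is the class of
$\Gr(t,\C^{n-k})$, on which $\sigma_I$ restricts to $\sigma_I$ when
$I\subset[n-k]$, and to zero otherwise.

Write $\tr_U A$ for the trace of the compression of a Hermitian matrix
$A$ to a subspace $U$.  Suppose that $g$ is an orthonormal eigenbasis of
$A$ with eigenvalues $\alpha_1\geq\dots\geq\alpha_n$.  The Gram--Schmidt
process, applied to \eqref{E:cell} from the last vector backwards, gives
each $U\in\Omega_I(g)$ an orthonormal basis $(u_i)_{i\in I}$ with
$u_i\in\Span\{g_i,\dots,g_n\}$.  Since $u_i^*Au_i\leq\alpha_i$, we obtain
by continuity
\begin{equation}\label{E:hz}
  \tr_U A\leq\sum_{i\in I}\alpha_i
  \qquad\text{for all } U\in\overline{\Omega_I(g)}.
\end{equation}

Necessity follows at once.  If $A(0),\dots,A(m)$ have sum zero and
eigenvalues $\alpha(0),\dots,\alpha(m)$, then (a) and \eqref{E:hz} give
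$\sum_{s=0}^m\sum_{i\in I(s)}\alpha_i(s)\geq0$ for every sequence in
$R^n_t(m+1)$.  Let $B=A(1)+\dots+A(m)$ be positive semidefinite of rank
at most $r$.  Using the matrices $-B,A(1),\dots,A(m)$ and (c) with $k=0$,
we get \major{}, since the terms with $s=0$ are at most zero.  Using
$B,-A(1),\dots,-A(m)$ and (c) with $k=r$, we get \rkcond{}, since the
terms with $s=0$ vanish.

Sufficiency rests on one lemma.  Matrices carry the inner product
$\langle Y,Z\rangle=\tr(YZ^*)$ and the associated norm.

\begin{lemma}\label{L:min}
Let $A(0),\dots,A(m)$ be Hermitian matrices with sum $D$.  Assume that
$\|D\|$ is locally minimal as each $A(s)$ varies in its unitary
conjugacy class.  Then every $A(s)$ commutes with $D$.

Suppose also that the sum $V$ of the negative eigenspaces of $D$ has
dimension $t\geq1$.  List the eigenvalues of $A(s)$ on $V$ and on
$V^\perp$ together in decreasing order, placing those from $V$ first in
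case of a tie, and let $I(s)$ be the set of positions of those from $V$.
Then $(I(0),\dots,I(m))\in R^n_t(m+1)$.
\end{lemma}

\begin{proof}
For skew-Hermitian matrices $X_0,\dots,X_m$ put
\begin{align*}
  D_\epsilon&=\sum_s e^{-\epsilon X_s}A(s)e^{\epsilon X_s}\\
  &=D+\epsilon\sum_s[A(s),X_s]
   +\frac{\epsilon^2}{2}\sum_s[[A(s),X_s],X_s]+O(\epsilon^3).
\end{align*}
The derivative of $\|D_\epsilon\|^2$ at zero is
$2\sum_s\tr([D,A(s)]X_s)$.  It vanishes, and the choice $X_s=[D,A(s)]$
gives $[D,A(s)]=0$.

Choose an orthonormal eigenbasis $g(s)$ of $A(s)$, with decreasing
eigenvalues $\alpha(s)$, such that the $g_i(s)$ with $i\in I(s)$ span
$V$.  Then $V$ lies in each cell $\Omega_s=\Omega_{I(s)}(g(s))$.  If $U$
lies in the closures of all these cells, then
$\tr_U D\leq\tr_V D$ by \eqref{E:hz}.  But $V$ is the unique
$t$-dimensional subspace minimizing $\tr_U D$, because $D$ is negative
definite on $V$ and positive semidefinite on $V^\perp$.  So $U=V$, and by
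(b) it remains to prove transversality.

Identify the tangent space of the Grassmannian at $V$ with the space $T$
of matrices that map $V$ to $V^\perp$ and vanish on $V^\perp$.  The
self-adjoint operator $L_s=[A(s),\,\cdot\,]$ on $T$ has eigenvectors
$g_j(s)g_i(s)^*$ and eigenvalues $\alpha_j(s)-\alpha_i(s)$, for
$i\in I(s)$ and $j\notin I(s)$.  By our rule for ties, this eigenvalue is
positive exactly when $j<i$.  Hence the normal space $N_s\subset T$ of
$\Omega_s$ is the sum of the positive eigenspaces of $L_s$.  We must show
that $T=\bigoplus_s N_s$.

The operator $L=\sum_sL_s=[D,\,\cdot\,]$ is positive definite on $T$.  If
$Y$ is orthogonal to every $N_s$, then
$\langle LY,Y\rangle=\sum_s\langle L_sY,Y\rangle\leq0$, so $Y=0$.  Thus
the $N_s$ span $T$.

Suppose that $\sum_sY_s=0$, with $Y_s\in N_s$ not all zero.  As $L$
commutes with each $L_s$, it acts on the space of such relations.
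Passing to an eigenvector, we may assume that $LY_s=cY_s$ for all $s$,
where $c>0$.  Write $Y_s=L_sZ_s$ with $Z_s\in N_s$, so that also
$LZ_s=cZ_s$, and take $X_s=Z_s-Z_s^*$.  Then
\[ [A(s),X_s]=Y_s+Y_s^* \qquad\text{and}\qquad [D,X_s]=c\,(Z_s+Z_s^*). \]
So $D_\epsilon$ has no linear term, and the coefficient of $\epsilon^2$
in $\|D_\epsilon\|^2$ is
\[ -\sum_s\tr\big([D,X_s]\,[A(s),X_s]\big)
   =-2c\sum_s\langle L_sZ_s,Z_s\rangle<0. \]
This contradicts minimality.
\end{proof}

Now let $\alpha$ satisfy \decr{}, \major{}, and \rkcond{}.  Among all
Hermitian $A(1),\dots,A(m)$ with these eigenvalues and all positive
semidefinite $B$ of rank at most $r$, choose matrices for which
\[ D=-B+A(1)+\dots+A(m) \]
has least norm.  This is possible because the $A(s)$ range over compact
sets and $B$ over a closed set.  By Lemma~\ref{L:min}, $B$ commutes with
$D$.  Let $u$ be a common unit eigenvector with $Du=du$ and $d\neq0$.
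Replacing $B$ by $B+\epsilon d\,uu^*$, for small $\epsilon>0$, would
reduce $\|D\|$, so this replacement is not permitted.  It follows that
$Bu=0$, and that $B$ has rank exactly $r$ if $d>0$.

Suppose that $D$ has a negative eigenvalue, and apply Lemma~\ref{L:min}
to $-B,A(1),\dots,A(m)$.  Since $-B$ vanishes on $V$ and has no positive
eigenvalue, $I(0)=\{1,\dots,t\}$.  By (c) we have
$(I(1),\dots,I(m))\in R^n_t(m)$, while
\[ \sum_{s=1}^m\sum_{i\in I(s)}\alpha_i(s)=\tr_VD<0. \]
This contradicts \major{}.

Suppose that $D$ has a positive eigenvalue, and apply the lemma to
$B,-A(1),\dots,-A(m)$, so that $V$ is now the sum of the positive
eigenspaces of $D$.  Since $B$ vanishes on $V$ and has exactly $r$
positive eigenvalues, $I(0)=\{r+1,\dots,r+t\}$.  By (c) we have
$(I(1),\dots,I(m))\in R^{n-r}_t(m)$, while
\[ \sum_{s=1}^m\sum_{p\in I(s)}\alpha_{n+1-p}(s)=\tr_VD>0. \]
This contradicts \rkcond{}.  Therefore $D=0$, which proves the first
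statement of Theorem~\ref{T:main}.

\section{Independence of the inequalities}

From now on $m\geq3$.  We first study the zero-sum cone $K_{n,0}$.  Let
$G=\GL_n(\C)$, and identify an element of $G$ with the basis formed by
its columns.  We say that a non-zero rational function $f$ on $G^m$ has
\emph{weight} $\alpha\in\Z^{mn}$ if
\begin{equation}\label{E:weight}
  f\big(hg(1)b(1),\dots,hg(m)b(m)\big)
  =f(g)\prod_{s,i}b_{ii}(s)^{-\alpha_i(s)}
\end{equation}
for all $h\in G$ and all lower triangular $b(1),\dots,b(m)\in G$.

\begin{lemma}\label{L:weight}
If a regular function $f$ on $G^m$ has weight $\alpha$, then
$\alpha\in K_{n,0}$.
\end{lemma}

\begin{proof}
Under right translation $f$ is a lowest weight vector of weight
$-\alpha$, so $\alpha$ satisfies \decr{}.  Every element of $G$ is a
unitary matrix times a lower triangular matrix with positive diagonal.
Hence $|f|$ has a non-zero maximum on $U(n)^m$, say at $u$.  For a
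Hermitian matrix $H$, factor
$e^{\epsilon H}u(s)=u_\epsilon(s)b_\epsilon(s)$ in this way.  Then
$b_\epsilon(s)^*b_\epsilon(s)=u(s)^*e^{2\epsilon H}u(s)$, so the $i$th
diagonal entry of $b_\epsilon(s)$ is
$1+\epsilon\,u_i(s)^*Hu_i(s)+O(\epsilon^2)$.  Put
$A(s)=u(s)\diag(\alpha(s))u(s)^*$.  By \eqref{E:weight},
\[ |f(u_\epsilon)|
   =|f(u)|\Big(1+\epsilon\sum_s\tr(HA(s))+O(\epsilon^2)\Big). \]
The linear term must vanish for every $H$, so $\sum_sA(s)=0$.
\end{proof}

Let $e_i(s)$ denote the standard basis vectors of $\R^{mn}$, and let
$\tau$ be the sum of all coordinates.

\begin{lemma}[Knutson--Tao--Woodward]\label{L:face}
Let $(I(1),\dots,I(m))\in R^n_t(m)$ and set
$\ell(\alpha)=\sum_s\sum_{i\in I(s)}\alpha_i(s)$.  The face
$F=K_{n,0}\cap\{\ell=0\}$ spans the subspace $\{\ell=\tau=0\}$, and it
contains a point at which all inequalities \decr{} are strict.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the variety of pairs $(g,V)$ with $g\in G^m$ and
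$V\in\bigcap_s\Omega_{I(s)}(g(s))$.  It is irreducible, being a bundle
over $\Gr(t,\C^n)$ whose fiber is a product of Bruhat double cosets.  By
(b), the projection $\mathcal Y\to G^m$ is birational.  For each $s$, a
point of $\mathcal Y$ provides the basis $(v_i(s))_{i\in I(s)}$ of $V$
from \eqref{E:cell}, and a basis $(v_i(s))_{i\notin I(s)}$ of $\C^n/V$
formed by the classes of the remaining $g_i(s)$.  If $g(s)$ is replaced
by $g(s)b$ with $b$ lower triangular, then each $v_i(s)$ is multiplied by
$b_{ii}$, modulo later vectors of the same basis.

Let $E$ be $V$ or $\C^n/V$, let $1\leq a\leq\dim E$, and let $s,s',s''$
be distinct.  Let $v_i(s)$ be the $a$th vector of basis number $s$ of
$E$, and $v_k(s')$ the last vector of basis number $s'$.  Let
$\Pi\subset E$ be spanned by the vectors after $v_i(s)$ in basis number
$s$ and the last $a-1$ vectors of basis number $s''$.  All $m$-tuples of
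bases of $E$ arise from points of $\mathcal Y$, so at a general point
$\Pi$ is a hyperplane containing neither $v_i(s)$ nor $v_k(s')$.  The
congruence
\[ v_k(s')\equiv\varphi\,v_i(s)\pmod{\Pi} \]
thus defines a rational function $\varphi$ on $\mathcal Y$, and hence on
$G^m$, of weight $e_i(s)-e_k(s')$.  As the choices vary, these weights
span all vectors with coordinate sum zero that are supported on the
positions belonging to $E$.  The two choices of $E$ together give
$\{\ell=\tau=0\}$.  We show that the weight of $\varphi$ is a difference
of two points of $F$.

Take a general point $(g,V)$ of $\mathcal Y$, identify $\C^n/V$ with
$V^\perp$, and define $z\in G^m$ by $z_i(s)=v_i(s)$ for all $i$ and $s$.
The point $(z,V)\in\mathcal Y$ provides the same bases as $(g,V)$.  The
tangent spaces of the cells at $V$ depend only on these bases, so the
cells for $z$ also meet transversally at $V$.  By the implicit function
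theorem, this intersection point extends holomorphically to a
neighborhood of $z$.  For general nearby bases it must be the unique
intersection point.  Hence $\varphi$ is holomorphic near $z$, with
$\varphi(z)=\varphi(g)\neq0$.

Write $\varphi=f_1/f_2$ with coprime polynomials in the matrix entries.
Near $z$ their zero sets coincide.  Coprime polynomials cannot share a
piece of a hypersurface, so neither vanishes at $z$.  By unique
factorization, $f_1$ and $f_2$ are multiplied by characters under the
substitutions in \eqref{E:weight}, and $h$ acts on both by the same power
of $\det h$.  After dividing both by this power of $\det g(1)$, we have
two regular functions with weights.  Let $\alpha$ be either weight.  Then
$\alpha\in K_{n,0}$ by Lemma~\ref{L:weight}.  The matrix $h$ that acts as
$2$ on $V$ and as $1$ on $V^\perp$ doubles the columns $z_i(s)$ with
$i\in I(s)$ and fixes the others.  So \eqref{E:weight} at $z$ gives
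$2^{-\ell(\alpha)}=1$, and $\alpha\in F$ as required.

Finally, $F$ is convex by Section~\ref{S:ineq}.  For every $i$ and $s$
its span contains a vector $e_i(s)-e_k(s')$ with $s'\neq s$, so $F$ lies
in no hyperplane $\alpha_i(s)=\alpha_{i+1}(s)$.  Hence \decr{} is strict
on the relative interior of $F$.
\end{proof}

Now let $r\geq1$.  The cone $K_{n,r}$ has full dimension, since it
contains $e_1(1)$ as well as $K_{n,0}$, which spans $\{\tau=0\}$ by
Lemma~\ref{L:face} with $t=n$.  No two of our inequalities are positive
multiples of each other.  It is therefore enough to show that the face
defined by each of them spans a hyperplane.  We will use the following
observation:
\begin{equation}\label{E:raise}
\begin{gathered}
  \text{if $\alpha\in K_{n,0}$ and $\alpha_j(s)$ occurs only once in
  $\alpha(s)$,}\\
  \text{then $\alpha+\epsilon e_j(s)\in K_{n,r}$ for small $\epsilon>0$.}
\end{gathered}
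\end{equation}
Indeed, raising one eigenvalue turns a zero sum into a positive
semidefinite sum of rank one.

For \decr{} it suffices by symmetry to treat
$\alpha_i(1)\geq\alpha_{i+1}(1)$.  Take diagonal matrices
$A(1),\dots,A(m-1)$ with strictly decreasing entries, except that entries
$i$ and $i+1$ of $A(1)$ are equal.  Let $A(m)$ be minus their sum; its
diagonal entries are distinct because $m\geq3$.  By \eqref{E:raise}, the
span of the face contains every $e_j(s)$ other than $e_i(1)$ and
$e_{i+1}(1)$.  The eigenvalues of the scalar matrices $1,-1,0,\dots,0$
supply the remaining dimension.

For an inequality $\ell\geq0$ from \major{}, the span of the face
contains $\{\ell=\tau=0\}$ by Lemma~\ref{L:face}.  This is a hyperplane
if $t=n$.  If $t<n$, take a point of $F$ where \decr{} is strict and use
\eqref{E:raise} to raise a coordinate that does not occur in $\ell$.  The
new point has $\ell=0$ and $\tau\neq0$, which supplies the remaining
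dimension.

For an inequality $\ell\leq0$ from \rkcond{}, set
$\tau'(\alpha)=\sum_s\sum_{i>r}\alpha_i(s)$.  Let $F\subset K_{n-r,0}$ be
the face given by $(P(1),\dots,P(m))$, and let $C(1),\dots,C(m)$ be
matrices with sum zero that realize a point of $F$.  Put
$A(s)=\diag(\alpha_1(s),\dots,\alpha_r(s))\oplus(-C(s))$, with arbitrary
large numbers $\alpha_1(s)>\dots>\alpha_r(s)$.  The sum of these matrices
is positive semidefinite of rank $r$, and by Lemma~\ref{L:face} the
resulting points of $K_{n,r}$ span $\{\ell=\tau'=0\}$.  This is a
hyperplane if $t=n-r$.  If $t<n-r$, choose such a point with \decr{}
strict, and a coordinate $\mu=\alpha_j(1)$ with $j>r$ that does not occur
in $\ell$.  Let $u$ be a unit eigenvector of $A(1)$ for $\mu$, let $w$ be
the first standard basis vector of $\C^n$, and set $a=\alpha_1(1)$ and
$b=\sum_s\alpha_1(s)$.  Add $b(w+\epsilon u)(w+\epsilon u)^*-bww^*$ to
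$A(1)$.  The sum is still positive semidefinite of rank at most $r$, and
$A(1)$ changes only on the plane spanned by $w$ and $u$, where it becomes
\[ M=\begin{pmatrix} a & b\epsilon\\ b\epsilon & \mu+b\epsilon^2
   \end{pmatrix},
   \qquad \det(M-\mu)=b\epsilon^2(a-b-\mu). \]
As $b-a$ is large, $\mu$ is not an eigenvalue of $M$.  For small
$\epsilon\neq0$ the new point therefore has $\ell=0$ and $\tau'\neq0$.
This supplies the remaining dimension and completes the proof of
Theorem~\ref{T:main}.

\end{document}
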